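\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newenvironment{pf}{\noindent{\bf Proof. }}{\hfill $\Box$\par\vspace{2mm}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\up}{{\uparrow}}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf MAXIMAL CHAINS OF COPIES OF COUNTABLE\\[1mm]
ULTRAHOMOGENEOUS POSETS: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
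Kurili\'c and Kuzeljevi\'c proved that the maximal chains of copies of a
countable ultrahomogeneous poset, with the empty set adjoined, have exactly the
order types of the compact sets of reals whose minimum is not isolated; for the
antichain the compact sets must also be nowhere dense. We give a short proof.
The points of the poset are labelled by elements of the given compact set, and
the chain consists of the sets of points with small labels. The construction is
the same for countable and uncountable compact sets, and it uses no earlier
result on maximal chains.

\noindent
{\sl 2020 Mathematics Subject Classification}: 06A06, 06A05, 03C15, 03C50.\\
{\sl Keywords}: ultrahomogeneous poset, random poset, poset of copies,
maximal chain, compact set.
\end{abstract}

\section{Introduction}\label{S1}
A {\it copy} of a relational structure $\X$ is a subset of its domain $X$ on
which the induced structure is isomorphic to $\X$. The copies, ordered by
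inclusion, form a poset $\PP(\X)$, and one may ask which linear orders occur as
its maximal chains. Kurili\'c answered this question for the positive families
of subsets of $\omega$, among them $[\omega]^\omega$ \cite{Kpos}, and for the
rational line \cite{Krat}.

Both structures behind these examples, the antichain and the rational line, are
{\it ultrahomogeneous}: every isomorphism between finite substructures is the
restriction of an automorphism. The answer for all countable ultrahomogeneous
posets was found in \cite{KKpos}, and our purpose is to prove it more simply.

\begin{te}[Kurili\'c and Kuzeljevi\'c]\rm\label{main}
Let $\X$ be a countable ultrahomogeneous poset and $L$ a linear order. If $\X$
is not an antichain, these conditions are equivalent:

(a) some maximal chain in $\langle\PP(\X)\cup\{\emptyset\},\subset\rangle$ is
isomorphic to $L$;

(b) $L$ is complete, embeds in $\R$ and has a non-isolated minimum;

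(c) $L$ is isomorphic to a compact set $K\subset\R$ which accumulates at $\min K$.

\noindent
If $\X$ is an antichain, they become equivalent when we also require that $L$ be
Boolean in (b) and that $K$ be nowhere dense in (c).
\end{te}

The substance of the theorem is the construction of the chains. In \cite{KKpos}
the countable types come from the theorem on positive families. An uncountable
$L$ is written as a sum of countable orders indexed by $[-\infty,\infty]$. A
chain is chosen for each summand, and the chains are joined, in three cases
depending on the first and the last summand. Several of the posets also need the
results of \cite{Krat}. This scheme was later put in a general form
\cite[Theorem 3.2]{KKgr}, with the same decomposition and the same cases.
Boolean chains in structures with strong amalgamation are treated in
\cite{KKbool}.

Here $L$ is not decomposed. We attach to $K$ a countable set $S=J\cup T$, where
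$J$ consists of the upper ends of the jumps of $K$, and $T$ of the rationals in
its interior. We then label the points of the poset by elements of $S$. Each
label in $J$ is used once, which produces a jump in the chain. A point with a
label in $T$ has a smaller label than all points above it, which prevents a jump.

Two ideas here are borrowed. The description of a maximal chain of sets by the
initial segments of a linear order goes back to Kuratowski \cite{Kura}. Excluding
an unwanted set because it has a maximal element is the device of
\cite{Krat,KKpos}, and in \cite{KKpos} it is arranged for the random poset by a
generic construction with a linear extension. What we add is to run such a
construction directly on $S$, with monotonicity demanded at the labels in $T$
only. The step which makes this possible is Claim \ref{witness}.

We rely on two published results. One is Cantor's description of $\Q$ and
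$[0,1]$ (see \cite{Rosen}): a countable dense linear order without end points is
isomorphic to $\Q$, and a separable complete dense linear order with more than
one point is isomorphic to $[0,1]$. The other, used in \cite{KKpos} too, is the
classification from \cite{Sch}. We write $\prec$ for the strict order of a poset
and $<$ for that of the reals. ``Countable'' means countably infinite, and
$\subset$ allows equality.

\begin{te}[Schmerl]\rm\label{schmerl}
Up to isomorphism, the countable ultrahomogeneous posets are the following,
where $1\le n\le\omega$:

$\A_\omega$, the antichain on $\omega$;

$\B_n$, the set $n\times\Q$ with $\langle i,q\rangle\prec\langle j,r\rangle$ iff
$i=j$ and $q<r$;

$\C_n$, the set $n\times\Q$ with $\langle i,q\rangle\prec\langle j,r\rangle$ iff
$q<r$;

$\D$, the random poset, which is the one that embeds every finite poset.
\end{te}

The implication (a) $\Rightarrow$ (b) is proved in Section \ref{S2}. Section
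\ref{S3} reduces (c) $\Rightarrow$ (a) to the existence of a labelling, and
Sections \ref{S4} and \ref{S5} go through Schmerl's list.

The equivalence of (b) and (c) is standard and we settle it now. A linear order
is {\it complete} if each of its subsets, the empty one included, has a supremum.
A {\it jump} is a pair $a<b$ with no point in between. A complete order is
{\it Boolean} if every interval $[a,b]$ with $a<b$ contains a jump. The minimum
is {\it non-isolated} if it is not the only point and has no immediate successor.

\begin{fac}\rm\label{bc}
Conditions (b) and (c) are equivalent, in both versions.
\end{fac}
\begin{pf}
A non-empty compact set $K\subset\R$ is a complete order. Its minimum is
non-isolated iff $K$ accumulates there, and $K$ is Boolean iff it contains no
non-degenerate interval, that is, iff it is nowhere dense. So it suffices to show
that an infinite complete order $L\subset\R$ is isomorphic to a compact set.

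The jumps of $L$ span disjoint open intervals of $\R$, so there are at most
countably many. Insert a copy of $(0,1)$ into each of them. The resulting order
is complete and dense. It is also separable: take the rationals of the inserted
intervals and a countable dense subset of the subspace $L$ of $\R$. Hence it is
isomorphic to $[0,1]$, and the image of $L$ is the complement of a union of open
intervals.
\end{pf}

\section{Copies of countable ultrahomogeneous posets}\label{S2}
Let $\X=\langle X,\prec\rangle$ be a countable ultrahomogeneous poset. Its
automorphism group is transitive, so $\X$ and its copies have no maximal
elements unless $\X$ is an antichain. For a finite $F\subset X$ we write
$x\equiv_F y$ if $\mathrm{id}_F\cup\{\langle x,y\rangle\}$ is an isomorphism of
suborders. The following criterion is known (see \cite[Theorem 2.3]{KKanti}).

\begin{fac}\rm\label{crit}
A set $A\subset X$ is a copy of $\X$ iff for every finite $F\subset A$ and every
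$x\in X$ there is $y\in A$ with $x\equiv_F y$.
\end{fac}
\begin{pf}
If $A$ is a copy, there is an embedding $e:F\cup\{x\}\to A$, and $e|F$ extends to
an automorphism $g$ of $A$. Take $y=g^{-1}(e(x))$.

Conversely, let $\varphi$ be an isomorphism from a finite subset of $X$ onto a
set $F\subset A$, and extend it to an automorphism $g$ of $\X$. Any $y\in A$ can
be added to the range of $\varphi$, with preimage $g^{-1}(y)$. Any $x\in X$ can
be added to the domain, with an image $y\in A$ such that $g(x)\equiv_F y$. So
$\X\cong A$ by back and forth.
\end{pf}

For $Z\subset X$ put $\up Z=\{x\in X: z\preceq x \mbox{ for some } z\in Z\}$.
The next lemma contains all that our construction needs to know about $\B_n$ and
$\D$, apart from their being ultrahomogeneous and not antichains.

\begin{lem}\rm\label{cone}
Let $\X$ be $\D$ or $\B_n$, $1\le n\le\omega$. If $E,Z\subset X$ are finite, then
$A=X\setminus(E\cup\up Z)$ is a copy of $\X$.
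\end{lem}
\begin{pf}
In $\B_n$, we remove from each line $\{i\}\times\Q$ a finite set and at most one
ray $\{i\}\times[q,\infty)$. What remains of the line is isomorphic to $\Q$.

In $\D$ we use Fact \ref{crit}. Let $F\subset A$ be finite and $x\in X$; we may
assume $x\notin F$. Add to $W=E\cup F\cup Z$ a new point $y$ which lies above
exactly the elements of $\{w\in W\setminus\up Z: w\prec x\}$ and below exactly
the elements of $\{w\in W: x\prec w\}$. This gives a poset, because the first set
is downward closed in $W$, the second is upward closed in $W$, and the first lies
entirely below the second. As $\D$ is ultrahomogeneous and embeds this poset,
such a point $y$ exists in $X\setminus W$. It is above no element of $Z$, so
$y\in A$. Finally $x\equiv_F y$, since $F\cap\up Z=\emptyset$.
\end{pf}

Apart from its last paragraph, the next proof follows
\cite[Theorem 2.2]{KKpos}.

\begin{te}\rm\label{nec}
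Every maximal chain $\CL$ in $\PP(\X)\cup\{\emptyset\}$ is complete, embeds in
$\R$ and has a non-isolated minimum. If $\X=\A_\omega$, then $\CL$ is Boolean.
\end{te}
\begin{pf}
The union of any subfamily of $\CL$ is comparable with all members of $\CL$, and
by Fact \ref{crit} it is empty or a copy. So it belongs to $\CL$, and $\CL$ is
complete. If $X=\{x_k:k\in\omega\}$, then $A\mapsto\sum_{x_k\in A}2^{-k}$ embeds
$\CL$ in $\R$.

Each poset in Schmerl's list has a proper copy; this is clear for $\A_\omega$ and
$\C_n$, and Lemma \ref{cone} covers the rest. Thus every copy has a proper
subcopy. By maximality, the non-empty chain $\CL\setminus\{\emptyset\}$ has no
least element.

Let $\X=\A_\omega$ and let $A\subsetneq B$ be in $\CL$. We look for a jump in
$[A,B]$, and by the previous paragraph we may assume $A\ne\emptyset$. Take
$x\in B\setminus A$ and let $U\in\CL$ be the union of the members of $\CL$ which
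omit $x$. The set $U\cup\{x\}$ is infinite and comparable with all members of
$\CL$, so it belongs to $\CL$. Now $A\subset U\subsetneq U\cup\{x\}\subset B$.
\end{pf}

\section{Maximal chains from labellings}\label{S3}
From now on $K\subset\R$ is a compact set which accumulates at $\min K$. After a
translation, $\min K=0$. Let
$$
J=\{b\in K: b \mbox{ has an immediate predecessor in } K\},\qquad
T=\Q\cap\mathrm{int}\,K .
$$
These are disjoint, at most countable subsets of $K\setminus\{0\}$. Put
$S=J\cup T$ and
$$
I_a=\big(J\cap(0,a]\big)\cup\big(T\cap(0,a)\big),\qquad a\in K .
$$
Each $I_a$ is an initial segment of $S$. Also $I_0=\emptyset$ and $I_{\max K}=S$.

\begin{lem}\rm\label{seg}
(a) If $a<b$ are in $K$, then $I_b$ meets $(a,b]$. Hence $I_a\subsetneq I_b$.

(b) If $m\in T\cup\{0\}$, then $S$ meets $(m,m+\varepsilon)$ for every
$\varepsilon>0$.

(c) If $a\in K\setminus\{0\}$ and $F\subset I_a$ is finite, then
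$F\subset I_u\subset I_a$ for some $u\in S$.
\end{lem}
\begin{pf}
(a) If $[a,b]\subset K$, the rationals of $(a,b)$ are in $T$. Otherwise $[a,b]$
contains a component of $\R\setminus K$, whose right end is in $J\cap(a,b]$.

(b) This is clear for $m\in T$. For $m=0$ apply (a) to $0$ and a point of
$K\cap(0,\varepsilon)$.

(c) If $a\in S$, take $u=a$. Otherwise $\max(F\cup\{0\})<a$, and (a) gives
$u\in I_a$ above this maximum.
\end{pf}

A {\it labelling for} $\X$ consists of a poset $\Y=\langle Y,\prec\rangle$ and a
surjection $h:Y\to S$ such that

(H1) each $j\in J$ has exactly one preimage;

(H2) if $x\prec y$ and $h(x)\in T$, then $h(x)<h(y)$;

(H3) the suborder $Y_a=h^{-1}[I_a]$ is isomorphic to $\X$, for each
$a\in K\setminus\{0\}$.

\begin{te}\rm\label{chain}
Suppose that $\X$ has no maximal elements or that $T=\emptyset$. If there is a
labelling for $\X$, then $\PP(\X)\cup\{\emptyset\}$ has a maximal chain
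isomorphic to $K$.
\end{te}
\begin{pf}
Since $Y=Y_{\max K}$ we have $\Y\cong\X$, so we may work in
$\PP(\Y)\cup\{\emptyset\}$. By (H3) and Lemma \ref{seg}(a), $\{Y_a:a\in K\}$ is a
chain in this poset, isomorphic to $K$, with minimum $\emptyset$. Let $C$ be a
copy comparable with all its members and let $a=\sup h[C]\in K$. We show that
$C=Y_a$.

Suppose $h(x)<a$ and take $y\in C$ with $h(x)<h(y)$. There is $b\in K$ with
$x\in Y_b$ and $y\notin Y_b$: take $b=h(x)$ if $h(x)\in J$, and $b$ slightly
greater than $h(x)$ if $h(x)\in T$. As $C\not\subset Y_b$, we get
$x\in Y_b\subset C$. Therefore
$$
\{x\in Y:h(x)<a\}\subset C\subset\{x\in Y:h(x)\le a\}.
$$
If $a\notin h[C]$, then $K$ accumulates at $a$ from below, so $a\notin J$ and
$C=Y_a$. Otherwise $a=h(x)$ for some $x\in C$. If $a$ were in $T$, then by (H2)
$x$ would be a maximal element of the copy $C$, contrary to the hypothesis. So
$a\in J$, and $C=Y_a$ by (H1).
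\end{pf}

\section{Maximal chains in $\PP(\B_n)$ and $\PP(\D)$}\label{S4}
\begin{te}\rm\label{BD}
If $\X$ is $\D$ or $\B_n$, $1\le n\le\omega$, then $\PP(\X)\cup\{\emptyset\}$ has
a maximal chain isomorphic to $K$.
\end{te}
\begin{pf}
We build the inverse of a labelling from finite pieces. Call a finite partial
injection $p$ from $S$ to $X$ {\it admissible} if, for all $t,r\in\dom p$,
\begin{equation}\label{adm}
t\in T \ \mbox{ and }\ p(t)\prec p(r)\quad\Longrightarrow\quad t<r .
\end{equation}
We abbreviate $p[M\cap\dom p]$ to $p[M]$. For an admissible $p$ and an initial
segment $I$ of $S$ let
$$
X(p,I)=X\setminus\big(p[S\setminus I]\cup\up p[T\setminus I]\big).
$$
This set is a copy of $\X$ by Lemma \ref{cone}. It contains $p[I]$, by
injectivity and (\ref{adm}).

\begin{cla}\rm\label{total}
If $p$ is admissible and $s\in S$, then $p$ has an admissible extension defined
at $s$.
\end{cla}
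Assume $s\notin\dom p$ and let $I=S\cap(0,s)$. Choose $y\in X(p,I)$ such that
$y\not\preceq z$ for all $z\in p[I]$. If $p[I]$ is empty, any point will do.
Otherwise take $y$ strictly above a maximal element of $p[I]$, which is possible
because the copy $X(p,I)$ has no maximal elements. Then $y\notin\ran p$. If
$t\in T$ and $p(t)\prec y$, then $t\in I$, so $t<s$. If $y\prec p(r)$, then
$r\notin I$, so $s<r$. Thus $p\cup\{\langle s,y\rangle\}$ is admissible, and the
claim is proved.

\begin{cla}\rm\label{witness}
Let $p$ be admissible, $u\in S$, $F\subset I_u\cap\dom p$ and $x\in X$. Then $p$
has an admissible extension $q$ such that $x\equiv_{p[F]}y$ for some
$y\in q[I_u]$.
\end{cla}
The copy $X(p,I_u)$ contains $p[F]$, so by Fact \ref{crit} it has a point $y$
with $x\equiv_{p[F]}y$. If $y\in\ran p$, then $y\in p[I_u]$ and we take $q=p$.
Otherwise we give $y$ a label just above
$$
m=\max\big(\{0\}\cup\{t\in T\cap\dom p: p(t)\prec y\}\big).
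$$
Since $y\in X(p,I_u)$, we have $m=0$ or $m\in T\cap I_u$; in both cases $m<u$. By
Lemma \ref{seg}(b) there is $s\in S\cap(m,u)$ such that $(m,s]$ is disjoint from
$\dom p$. Put $q=p\cup\{\langle s,y\rangle\}$. Then $y\in q[I_u]$, and it remains
to check (\ref{adm}).

If $t\in T$ and $p(t)\prec y$, then $t\le m<s$. If $y\prec p(r)$, then $m<r$:
this is trivial for $m=0$, and for $m\in T$ it follows from
$p(m)\prec y\prec p(r)$ and (\ref{adm}) for $p$. By the choice of $s$ we get
$s<r$. The claim is proved.

\vspace{2mm}
There are countably many triples $\langle u,F,x\rangle$ with $u\in S$,
$F\subset I_u$ finite and $x\in X$. Starting from the empty function, treat them
one after another: use Claim \ref{total} to put $F\cup\{u\}$ into the domain, and
then apply Claim \ref{witness}. The union of the resulting sequence is an
injection $f:S\to X$ satisfying (\ref{adm}).

Let $a\in K\setminus\{0\}$, let $F\subset I_a$ be finite and let $x\in X$. Take
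$u$ from Lemma \ref{seg}(c). The triple $\langle u,F,x\rangle$ was treated, so
$x\equiv_{f[F]}y$ for some $y\in f[I_u]\subset f[I_a]$. By Fact \ref{crit},
$f[I_a]$ is a copy of $\X$. Thus $Y=f[S]$ and $h=f^{-1}$ form a labelling for
$\X$, and Theorem \ref{chain} applies.
\end{pf}

\section{Maximal chains in $\PP(\A_\omega)$ and $\PP(\C_n)$}\label{S5}
\begin{te}\rm\label{Aom}
If $K$ is nowhere dense, then $\PP(\A_\omega)\cup\{\emptyset\}$ has a maximal
chain isomorphic to $K$.
\end{te}
\begin{pf}
Here $T=\emptyset$, and $I_a$ is infinite for $a>0$ by Lemma \ref{seg}(b). So the
antichain on $S$, with the identity map, is a labelling for $\A_\omega$. Apply
Theorem \ref{chain}.
\end{pf}

\begin{te}\rm\label{Cn}
For $1\le n\le\omega$, the poset $\PP(\C_n)\cup\{\emptyset\}$ has a maximal chain
isomorphic to $K$.
\end{te}
\begin{pf}
For finite $n$ we pass to the rational line, as in \cite{KKpos}. Every point of a
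copy of $\C_n$ lies in an $n$-element antichain of that copy, and such an
antichain is a whole level $n\times\{q\}$. So the copies are the sets $n\times A$
with $A\subset\Q$ and $A\cong\Q$. Hence $\PP(\C_n)\cong\PP(\B_1)$, and Theorem
\ref{BD} applies.

For $n=\omega$ we write down a labelling. Let $Y$ be the disjoint union of $J$
and $T\times\omega$, with $h(j)=j$ and $h(t,k)=t$. Define $\rho:Y\to\Q$ by
$\rho(t,k)=t$ and, on $J$, in the following way.

(i) If $J$ accumulates at $0$, split it into sets $J_q$, indexed by the negative
rationals, each of which accumulates at $0$. Let $\rho$ be equal to $q$ on $J_q$.

(ii) If not, Lemma \ref{seg}(b) gives $t_0\in T$ smaller than all elements of
$J$. Let $\rho$ be equal to $t_0$ on $J$.

\noindent
Order $Y$ by $x\prec y$ iff $\rho(x)<\rho(y)$. Condition (H1) is clear. Condition
(H2) holds because $\rho\le h$ on $Y$, with equality on $T\times\omega$.

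Let $a\in K\setminus\{0\}$. The set $\rho[Y_a]$ is $T\cap(0,a)$, together with
all negative rationals in case (i). In both cases it is the set of rationals of a
non-empty open subset of $\R$, so it is isomorphic to $\Q$. Each of its elements
has infinitely many $\rho$-preimages in $Y_a$. Hence $Y_a\cong\C_\omega$, which
is (H3), and Theorem \ref{chain} applies.
\end{pf}

By Theorem \ref{schmerl}, Theorems \ref{BD}, \ref{Aom} and \ref{Cn} give
(c) $\Rightarrow$ (a) for every countable ultrahomogeneous poset. With Theorem
\ref{nec} and Fact \ref{bc}, this proves Theorem \ref{main}.

\footnotesize
\begin{thebibliography}{9}
\bibitem{Kura}
K.\ Kuratowski,
Sur la notion de l'ordre dans la th\'eorie des ensembles,
Fund.\ Math.\ 2 (1921) 161--171.
\bibitem{Kpos}
M.\ S.\ Kurili\'c,
Maximal chains in positive subfamilies of $P(\omega)$,
Order 29 (2012) 119--129.
\bibitem{Krat}
M.\ S.\ Kurili\'c,
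Maximal chains of copies of the rational line,
Order 30 (2013) 737--748.
\bibitem{KKpos}
M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c,
Maximal chains of isomorphic suborders of countable ultrahomogeneous partial
orders, Order 32 (2015) 83--99; arXiv:1303.2828.
\bibitem{KKgr}
M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c,
Maximal chains of isomorphic subgraphs of countable ultrahomogeneous graphs,
Adv.\ Math.\ 264 (2014) 762--775; arXiv:1305.7080.
\bibitem{KKanti}
M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c,
Antichains of copies of ultrahomogeneous structures,
arXiv:1904.00656.
\bibitem{KKbool}
M.\ S.\ Kurili\'c, B.\ Kuzeljevi\'c,
Positive families and Boolean chains of copies of ultrahomogeneous structures,
C.\ R.\ Math.\ Acad.\ Sci.\ Paris 358 (2020) 791--796.
\bibitem{Rosen}
J.\ G.\ Rosenstein,
Linear orderings,
Academic Press, New York, 1982.
\bibitem{Sch}
J.\ H.\ Schmerl,
Countable homogeneous partially ordered sets,
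Algebra Universalis 9 (1979) 317--321.
\end{thebibliography}
\end{document}
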